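\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mn}{M$^\natural$}

\title{An EPTAS for Budgeted Gross Substitutes\\ and \Mn-Concave Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a gross substitutes utility under a budget and, more generally, of a sum of two \Mn-concave functions. The best known results for these problems are Shioura's polynomial-time approximation schemes (PTASs), in which the degree of the polynomial grows with $1/\eps$.

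We give a deterministic efficient PTAS (EPTAS) for both problems. It allows $m$ budgets, provided that no element is charged to two of them, and takes time $2^{\poly(m/\eps)}$ times a fixed polynomial. In particular, it applies to welfare maximization among $m$ budget-constrained agents with gross substitutes utilities. For two functions and any constant number of overlapping budgets we obtain the first PTAS. Known lower bounds rule out a fully polynomial scheme in the first setting and an EPTAS in the second.

The scheme extends the representative sets of Doron-Arad, Kulik and Shachnai from linear profits on a matroid to objectives in which the profit of an element depends on the rest of the solution. The role of matroid rank is taken by the surplus of a buyer who faces a uniform price.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance $\ck$ of {\em budgeted \Mn-concave intersection (BMCI)} consists of a finite set $E$, value oracles for two \Mn-concave functions $f_1,f_2:2^E\to\mathbb{Q}\cup\{-\infty\}$ (Definition~\ref{def:M}), and $m\ge1$ cost functions $c_j:E\to\mathbb{Q}_{\ge0}$ with budgets $\beta_j\ge0$. The {\em value} of $S\subseteq E$ is $F(S)=f_1(S)+f_2(S)$. A {\em solution} is a set $S$ of finite value with $c_j(S)\le\beta_j$ for all $j$. The task is to find a solution of the largest value, denoted by $\OPT(\ck)$. The instance is {\em simple} if it specifies that $f_2\equiv0$. The budgets are {\em disjoint} if no element has positive cost in two of them, as is always the case for $m=1$.

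Among monotone functions with finite values, the \Mn-concave ones are exactly the {\em gross substitutes} utilities of Kelso and Crawford~\cite{KC82,FY03}. A simple instance with one budget thus describes a consumer who wants the best affordable bundle. A linear function on the independent sets of a matroid, extended by $-\infty$, is also \Mn-concave. Hence BMCI contains knapsack, budgeted matroid independent set and budgeted matroid intersection. It also contains {\em budgeted welfare maximization}. Here $E$ is the set of agent--item pairs, $f_1$ adds up the gross substitutes utilities of the agents, and $f_2$ is $0$ if no item is assigned twice and $-\infty$ otherwise. One common budget for any number of agents, or a separate budget for each of $m$ agents, gives disjoint budgets.

Write $|\ck|$ for the encoding length of $\ck$, including a bound on the length of the oracle answers. An approximation scheme receives $\eps>0$ and returns a solution of value at least $(1-\eps)\OPT(\ck)$. It is a {\em PTAS} if its running time is polynomial for each fixed $\eps$. It is an {\em EPTAS} if the time is $\varphi(1/\eps)\cdot\poly(|\ck|)$ for some function $\varphi$, and an {\em FPTAS} if $\varphi$ is a polynomial.

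Linear objectives are well understood. PTASs were given for matroid intersection with one budget by Berger et al.~\cite{BBGS11}, and for a matroid with a constant number of budgets by Grandoni and Zenklusen~\cite{GZ10}. Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ11} gave a randomized PTAS for matroid intersection with a constant number of budgets. Doron-Arad, Kulik and Shachnai introduced {\em representative sets} to obtain an EPTAS for one matroid and one budget~\cite{DKS22}, and later handled matching and matroid intersection~\cite{DKS23}. See~\cite{DSS26} for recent work on matroid problems with a linear constraint. At the other extreme, for monotone submodular objectives under one budget the best possible ratio is $1-1/e$, unless $\mathrm{P}=\mathrm{NP}$~\cite{Sv04,Fe98}.

\Mn-concave functions lie between these two classes. Shioura~\cite{Sh15} gave a PTAS for one such function with a constant number of budgets, and a PTAS for two functions with one budget. Both schemes enumerate the most valuable elements of an optimal solution. As far as we know, no EPTAS was known even for one gross substitutes utility and one budget, and no PTAS was known for two functions and two budgets. We provide both.

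\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, for a \textnormal{BMCI} instance $\ck$ with $m$ disjoint budgets and $0<\eps<\frac12$, finds a solution of value at least $(1-\eps)\OPT(\ck)$ in time $2^{O((m/\eps)^{10})}\cdot\poly(|\ck|)$. For simple instances the time is $(m/\eps)^{O(m/\eps)}\cdot\poly(|\ck|)$.
\end{theorem}

\begin{theorem}\label{thm:ptas}
For $m$ arbitrary budgets, the same guarantee can be attained deterministically in time $|\ck|^{O(m^2/\eps^2)}$.
\end{theorem}

Known lower bounds for special cases show that these are the best types of scheme one can expect. In the oracle model there is no FPTAS, even for one matroid and one budget~\cite{DKS24}. With two overlapping budgets there is no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{KS10}. Unless $\mathrm{P}=\mathrm{NP}$, there is no PTAS for three functions, which capture three-dimensional matching~\cite{Ka91}, or for an unbounded number of disjoint budgets, which capture generalized assignment~\cite{CK05}.

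\medskip\noindent{\bf Main Technique.}
We follow the plan of~\cite{DKS22}: draw the profitable elements from a small representative set, and obtain the rest of the solution from a linear program. In~\cite{DKS22} that set consists of a minimum cost basis of each profit class in a truncated matroid. A {\em profit gap} ensures that a substitute has to be compatible with only boundedly many elements of the optimum.

In our setting the contribution of an element depends on its context, and no fixed matroid describes which substitutions are safe. We replace rank by the {\em surplus} of a set $T$, the best utility a buyer can get from $T$ when all elements have the same price. An element whose marginal value, in some context, exceeds the price raises the surplus of every set of elements whose marginal values do not. Moreover, the surplus of such a set is bounded in terms of the size of the context (Lemma~\ref{lem:surplus}). So the greedy rule ``take the cheapest element that raises the surplus'' soon meets a substitute, although the context is unknown. For two functions we branch on the function in which a candidate fails, an idea used for matroid constraints by Huang and Ward~\cite{HW23}. In place of the profit gap we show that an inserted element displaces at most two others, both outside a small core of the solution (Lemma~\ref{lem:displace}).

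With two functions, a vertex of the linear program may have many fractional entries. We show that they form $O(m)$ alternating paths and cycles, which we cut in a few places. Cutting alternating paths to meet budgets goes back to~\cite{BBGS11,GZ10}, and continuous and Lagrangian relaxations of the \Mn-concave problem were used in~\cite{Sh15}.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prel} collects facts on \Mn-concave functions. Section~\ref{sec:alg} describes the scheme and derives both theorems from the guarantees of two subroutines, which are proved in Sections~\ref{sec:findrep} and~\ref{sec:round}. Section~\ref{sec:disc} lists some open questions.

\section{Preliminaries}\label{sec:prel}

We abbreviate $A\cup\{e\}$ to $A+e$, $A\setminus\{e\}$ to $A-e$, and $\{1,\dots,k\}$ to $[k]$. The indicator vector of $S$ is $\one_S$. For $a,y\in\mathbb{R}^E$ let $a(S)=\sum_{e\in S}a(e)$ and $a(y)=\sum_e a(e)y_e$. For a set function $f$ let $f(e)=f(\{e\})$. If $f(X)$ is finite, let $f(e\mid X)=f(X+e)-f(X)$.

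\subsection{\Mn-concave functions}

\begin{definition}\label{def:M}
A function $f:2^E\to\mathbb{Q}\cup\{-\infty\}$ with $f(\emptyset)=0$ is {\em \Mn-concave} if, for all $X,Y$ of finite value and all $e\in X\setminus Y$, there is $D\subseteq Y\setminus X$ with $|D|\le1$ such that
\begin{equation}\label{eq:exc}
f(X)+f(Y)\le f\big((X-e)\cup D\big)+f\big((Y\setminus D)+e\big).
\end{equation}
\end{definition}

The property is preserved by adding a linear function, by restricting to a subset of $E$, and by {\em contracting} a set $A$ of finite value, that is, passing to $S\mapsto f(S\cup A)-f(A)$ on $E\setminus A$.

Let $X\subseteq Y$ and $e\notin Y$, with $f(X)$ and $f(Y+e)$ finite. Applying \eqref{eq:exc} to $Y+e$ and $X$ gives $f(Y+e)+f(X)\le f(Y)+f(X+e)$. The case $X=\emptyset$ shows that $f(Y)$ is finite. This proves the following, which then also holds for the sum $F$.

\begin{observation}[Submodularity]\label{ob:sub}
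Subsets of a set of finite value have finite value. If $f(Y)$ is finite, $X\subseteq Y$ and $e\notin Y$, then $f(e\mid Y)\le f(e\mid X)$.
\end{observation}

In particular, every subset of a solution is a solution. We use two more standard facts; see~\cite{MS99} and~\cite[Chapters 6 and 10]{Mu03}.

\begin{lemma}\label{lem:known}
Let $f$ be \Mn-concave.
\begin{enumerate}
\item\label{k:aug} If $f(X),f(Y)$ are finite and $|X|<|Y|$, then $f(X)+f(Y)\le f(X+b)+f(Y-b)$ for some $b\in Y\setminus X$.
\item\label{k:max} A maximizer of $f$ can be found in polynomial time from a value oracle.
\end{enumerate}
\end{lemma}

\subsection{The polytope of maximizers}

\begin{lemma}\label{lem:face}
Let $h$ be \Mn-concave and let $P$ be the convex hull of the indicator vectors of its maximizers. Then $P$ is defined by inequalities with coefficients in $\{0,\pm1\}$ and integer right-hand sides. Let $x\in P$, and let $G$ be the minimal face of $P$ containing $x$. Then $E$ can be partitioned into a (possibly empty) {\em free block} and some {\em tight blocks} such that:
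\begin{enumerate}
\item $x(B)$ is an integer for each tight block $B$, and the affine hull of $G$ is the set of all $y$ with $y(B)=x(B)$ for every tight block $B$;
\item $G$ is the Cartesian product of its projections to the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a coordinate $0$ and map each maximizer $S$ to $(\one_S,-|S|)$. The images are the integer points of an integral base polyhedron~\cite[Chapters 4 and 6]{Mu03}. Take a maximal chain of sets whose constraints are tight at the image of $x$. Every tight set is a union of differences of consecutive members of the chain, and the minimal face is a product of base polyhedra on these differences~\cite[Section 3.3]{Fu05}. Now delete coordinate $0$. The difference that contained it becomes the free block.
\end{proof}

\section{The Algorithm}\label{sec:alg}

Fix $0<\eps<\frac12$. The scheme is recursive and uses a number $\Gamma>0$, an estimate of the optimum of the input instance. The following parameters stay fixed throughout the recursion:
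\[
k=\begin{cases}\lceil 18m/\eps\rceil&\text{if the input is simple,}\\ \lceil 700m^2/\eps^2\rceil&\text{otherwise,}\end{cases}
\qquad q=k^2,\qquad \delta=\frac{\Gamma}{k},\qquad \eta=\frac{\Gamma}{q},\qquad \nu=\frac{\eps}{8}.
\]

An instance is {\em reduced} if every singleton is a solution and every budget equals $1$. To reduce an instance, delete the elements that are not solutions on their own and scale the costs. (If $\beta_j=0$, then $c_j$ vanishes after the deletions and we set $\beta_j=1$.) This does not change the set of solutions.

For a reduced instance $\ck$, call $H=\{e\in E: F(e)>\delta\}$ the set of {\em profitable} elements, and let $\ck\setminus H$ be the restriction of $\ck$ to $E\setminus H$. For $e\in E$, obtain $\ck/e$ by contracting $\{e\}$ in both functions and subtracting the costs of $e$ from the budgets. A set $S\subseteq E-e$ is a solution of $\ck/e$ exactly when $S+e$ is a solution of $\ck$, and its value in $\ck/e$ is $F(S+e)-F(e)$. These operations preserve simplicity and disjointness.

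The scheme chooses profitable elements one at a time. It therefore needs only the following form of the notion from~\cite{DKS22}.

\begin{definition}\label{def:rep}
Let $\ck$ be reduced. A set $R\subseteq H$ is {\em representative} if the following holds. If some optimal solution intersects $H$, then some solution of value at least $\OPT(\ck)-7\eta$ intersects $R$.
\end{definition}

The set $H$ is itself representative. For disjoint budgets we compute one of bounded size. Partition $E$ into $E_1,\dots,E_m$ so that $c_j$ vanishes outside $E_j$. For $j\in[m]$ and $r\in[q]$ define the {\em profit class}
\[
C_{j,r}=\{e\in H\cap E_j:\ (r-1)\eta<F(e)\le r\eta\}.
\]
For $t\in\{1,2\}$ let $g_t(S)=f_t(S)-\sum_{e\in S}f_t(e)$. This function is \Mn-concave. By submodularity, all its values and marginal values are at most $0$. Also,
\begin{equation}\label{eq:split}
F(e\mid X)=F(e)+g_1(e\mid X)+g_2(e\mid X)\qquad\text{for $e\notin X$ with $F(X)$ finite.}
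\end{equation}
Given a {\em price} $\pi_t<0$, define the {\em surplus} of $T\subseteq E$ as
\[
\sigma_t(T)=\max_{T'\subseteq T}\big(g_t(T')-\pi_t|T'|\big).
\]
It is computable in polynomial time by Lemma~\ref{lem:known}. Algorithm~\ref{alg:rep} runs a greedy procedure for each class and each pair of prices.

\begin{algorithm}[ht]
\caption{$\textsf{FindRep}(\ck)$}\label{alg:rep}
\SetKwProg{Proc}{Procedure}{}{}
$R\leftarrow\emptyset$\;
\For{$j\in[m]$, $r\in[q]$ and $\pi_1,\pi_2\in\{-\eta,-2\eta,\dots,-(q+1)\eta\}$}{
Call $\textsf{Grow}(\emptyset,\emptyset)$ with these values of $j,r,\pi_1,\pi_2$\;
}
\Return $R$\;
\Proc{$\textsf{Grow}(T_1,T_2)$}{
$C\leftarrow\{e\in C_{j,r}:\ \sigma_t(T_t+e)\ge\sigma_t(T_t)+\eta\text{ for }t=1,2\}$\label{st:C}\;
\If{$C\ne\emptyset$}{
Choose $e\in C$ minimizing $c_j(e)$ and add it to $R$\;
\lIf{$|T_1|<q(q+1)$}{call $\textsf{Grow}(T_1+e,T_2)$}
\lIf{$|T_2|<q(q+1)$ and $\ck$ is not simple}{call $\textsf{Grow}(T_1,T_2+e)$}
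}
}
\end{algorithm}

Suppose that $f_2\equiv0$ and that $f_1$ is linear on the independent sets of a matroid. Then $\sigma_1$ is $|\pi_1|$ times the rank function, and \textsf{Grow} is the greedy algorithm for a minimum cost basis of a truncation. In this case we recover the construction of~\cite{DKS22}.

\begin{lemma}\label{lem:rep}
Let $\ck$ be reduced, with disjoint budgets. Algorithm~\ref{alg:rep} returns a set $R\subseteq H$ with $|R|\le N$ in time $N\cdot\poly(|\ck|)$, where $N=2^{O(k^4)}$ in general and $N=k^{O(1)}$ for simple instances. If $\OPT(\ck)\le\Gamma$, then $R$ is representative.
\end{lemma}

The second subroutine handles instances without profitable elements. It does not need disjoint budgets.

\begin{lemma}\label{lem:round}
There is an algorithm \textnormal{\textsf{Round}} which, for a reduced instance $\ck$ with $F(e)\le\delta$ for all $e\in E$, finds in time $\poly(|\ck|,1/\nu)$ a solution of value at least
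\[
\OPT(\ck)-2m\delta\ \text{ if $\ck$ is simple,}\qquad (1-2\nu)\OPT(\ck)-\frac{21m^2\delta}{\nu}\ \text{ otherwise.}
\]
\end{lemma}

Lemmas~\ref{lem:rep} and~\ref{lem:round} are proved in Sections~\ref{sec:findrep} and~\ref{sec:round}, respectively. Algorithm~\ref{alg:search} combines them.

\begin{algorithm}[ht]
\caption{$\textsf{Search}(\ck,i)$}\label{alg:search}
Reduce $\ck$ and compute $H$\;
$A\leftarrow\textsf{Round}(\ck\setminus H)$\label{st:round}\;
\If{$i>0$}{
$R\leftarrow\textsf{FindRep}(\ck)$ if the budgets are disjoint, and $R\leftarrow H$ otherwise\;
\For{$e\in R$}{
$A'\leftarrow\textsf{Search}(\ck/e,i-1)+e$\;
\lIf{$F(A')>F(A)$}{$A\leftarrow A'$}
}
}
\Return $A$\;
\end{algorithm}

Let $\Lambda=2m\delta$ for simple inputs and $\Lambda=2\nu\Gamma+21m^2\delta/\nu$ otherwise. On an instance with optimum at most $\Gamma$, \textsf{Round} loses at most $\Lambda$.

\begin{lemma}\label{lem:search}
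$\textnormal{\textsf{Search}}(\ck,i)$ always returns a solution of $\ck$. If $0\le i\le k$ and $\OPT(\ck)\le i\delta$, its value is at least $\OPT(\ck)-\Lambda-7i\eta$.
\end{lemma}

\begin{proof}
Feasibility follows by induction from the definition of $\ck/e$. We prove the bound by induction on $i$, noting that $\OPT(\ck)\le k\delta=\Gamma$. If some optimal solution avoids $H$, Step~\ref{st:round} already attains the bound. This includes the case $i=0$, in which $H$ is empty.

Otherwise, as $R$ is representative, some $e\in R$ satisfies $F(e)+\OPT(\ck/e)\ge\OPT(\ck)-7\eta$. Since $e$ is profitable, $\OPT(\ck/e)\le\OPT(\ck)-F(e)\le(i-1)\delta$. In the iteration for $e$ we thus have
\[
F(A')\ge F(e)+\OPT(\ck/e)-\Lambda-7(i-1)\eta\ge\OPT(\ck)-\Lambda-7i\eta,
\]
where the first inequality is the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ptas}]
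Reduce $\ck$, and let $n=|E|$ and $p=\max_e F(e)$. If $E=\emptyset$ or $p\le0$, then $\emptyset$ is optimal by submodularity. Otherwise $p\le\OPT(\ck)\le np$. We run $\textsf{Search}(\ck,k)$ for each $\Gamma=2^ap$ with $0\le a\le\lceil\log_2n\rceil$, and return the best solution found.

One of these values satisfies $\OPT(\ck)\le\Gamma\le2\OPT(\ck)$. By Lemma~\ref{lem:search}, that run loses at most $\Lambda+7k\eta=\Lambda+7\Gamma/k$. For simple instances this is at most $9m\Gamma/k\le\eps\Gamma/2$. For other instances it is
\[
\Big(\frac{\eps}{4}+\frac{168m^2}{\eps k}+\frac7k\Big)\Gamma\le\Big(\frac{\eps}{4}+\frac{175m^2}{\eps k}\Big)\Gamma\le\frac{\eps\Gamma}{2}.
\]
In both cases the loss is at most $\eps\OPT(\ck)$.

The recursion has depth $k$. Every instance in it arises from the input by one contraction, deletions and scaling, so it has polynomial size. With disjoint budgets each call makes at most $N$ recursive calls. The total time is then $2^{O(k^5)}\poly(|\ck|)$, or $k^{O(k)}\poly(|\ck|)$ for simple instances. With arbitrary budgets each call makes at most $n$ recursive calls, and the time is $|\ck|^{O(k)}$.
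\end{proof}

\section{Correctness of \textsf{FindRep}}\label{sec:findrep}

The proof of Lemma~\ref{lem:rep} rests on two consequences of the exchange property. The first says that an element which is valuable with respect to a core $X$ can be inserted into a larger set $Y$ at little loss.

\begin{lemma}\label{lem:displace}
Let $X\subseteq Y$ and $e\notin Y$, with $F(Y)$ and $F(X+e)$ finite. Suppose that $F(d\mid X)\le\eta$ for all $d\in Y\setminus X$. Then there is $D\subseteq Y\setminus X$ with $|D|\le2$ such that
\[
F\big((Y\setminus D)+e\big)\ge F(Y)+F(e\mid X)-2\eta.
\]
\end{lemma}

\begin{proof}
For $t\in\{1,2\}$, apply \eqref{eq:exc} to $f_t$, the sets $X+e$ and $Y$, and the element $e$. We get $D_t\subseteq Y\setminus X$ with $|D_t|\le1$ and
\[
f_t\big((Y\setminus D_t)+e\big)\ge f_t(Y)+f_t(e\mid X)-\sum_{d\in D_t}f_t(d\mid X).
\]
Let $D=D_1\cup D_2$. By submodularity, removing $d\in D\setminus D_t$ from $(Y\setminus D_t)+e$ decreases $f_t$ by at most $f_t(d\mid X)$. So the inequality remains true with $D$ in place of $D_t$ on both sides. Summing over $t$ gives $F((Y\setminus D)+e)\ge F(Y)+F(e\mid X)-\sum_{d\in D}F(d\mid X)$, and the last sum is at most $2\eta$.
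\end{proof}

The second generalizes two facts on matroids: the span of $X$ has rank at most $|X|$, and an element outside this span raises the rank of each of its subsets.

\begin{lemma}\label{lem:surplus}
Let $g\le0$ be \Mn-concave, let $\pi<0$, and let $\sigma(T)=\max_{T'\subseteq T}(g(T')-\pi|T'|)$. Suppose that $g(X)$ is finite, $T\subseteq E\setminus X$, and $g(b\mid X)\le\pi$ for all $b\in T$. Then:
\begin{enumerate}
\item\label{s:bound} $\sigma(T)\le|\pi|\cdot|X|$;
\item\label{s:raise} if $o\notin X$ and $g(o\mid X)\ge\pi+\eta$, then $\sigma(T+o)\ge\sigma(T)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ be a smallest set attaining $\sigma(T)$. If $|T'|>|X|$, Lemma~\ref{lem:known} gives $b\in T'$ with
\[
g(T'-b)\ge g(T')-g(b\mid X)\ge g(T')-\pi .
\]
Then $T'-b$ also attains $\sigma(T)$, a contradiction. Hence $|T'|\le|X|$, and part~\ref{s:bound} follows from $g\le0$.

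For part~\ref{s:raise}, note that $o\notin T$ because $g(o\mid X)>\pi$. Apply \eqref{eq:exc} to $X+o$, $T'$ and $o$. We get $D\subseteq T'$ with $|D|\le1$ such that $T''=(T'\setminus D)+o$ satisfies
\[
g(T'')\ge g(T')+g(o\mid X)-\pi|D|\ge g(T')+\eta+\pi(1-|D|).
\]
The first inequality uses $g(b\mid X)\le\pi$ for $b\in D$. As $|T''|=|T'|+1-|D|$, we conclude that $g(T'')-\pi|T''|\ge\sigma(T)+\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
The loop has $mq(q+1)^2$ iterations. Each makes at most $2^{2q(q+1)+1}$ calls to \textsf{Grow}, or at most $q(q+1)+1$ if the instance is simple. Each call takes polynomial time and adds at most one element to $R$. Since $m\le k$ and $q=k^2$, the bounds on size and time follow.

Now assume that $\OPT(\ck)\le\Gamma$. Let $S$ be an optimal solution and $o\in S\cap H$. We may assume that $S\cap R=\emptyset$, as otherwise $S$ itself meets the requirement of Definition~\ref{def:rep}.

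Let $Y=S-o$. Build a {\em core} $X\subseteq Y$ as follows: start from $\emptyset$ and, while some $d\in Y\setminus X$ has $F(d\mid X)>\eta$, add $d$ to $X$. The set $X$ is a solution, so $\eta|X|\le F(X)\le\Gamma$ and $|X|\le q$. By submodularity and the optimality of $S$,
\begin{equation}\label{eq:o}
F(o\mid X)\ge F(o\mid Y)=F(S)-F(Y)\ge0 .
\end{equation}
Since $\{o\}$ is a solution, $F(o)\le\Gamma$, and $o$ lies in some class $C_{j,r}$. By \eqref{eq:split} and \eqref{eq:o}, the nonpositive numbers $g_1(o\mid X)$ and $g_2(o\mid X)$ sum to at least $-\Gamma$. So each lies in $[-q\eta,0]$, and the loop has an iteration with these $j,r$ in which
\begin{equation}\label{eq:price}
\pi_t+\eta\le g_t(o\mid X)<\pi_t+2\eta\qquad\text{for }t=1,2.
\end{equation}
Fix this iteration. Say that $e\notin S$ is {\em blocked by $t$} if $g_t(e\mid X)\le\pi_t$.

\begin{claim}\label{cl:unblocked}
Some $e\in R\cap C_{j,r}$ has $c_j(e)\le c_j(o)$ and is blocked by neither $1$ nor $2$.
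\end{claim}

\begin{proof}
Call $\textsf{Grow}(T_1,T_2)$ {\em good} if, for both $t$, all elements of $T_t$ are blocked by $t$ and $\sigma_t(T_t)\ge\eta|T_t|$. The initial call is good. Consider a good call with $|T_1|+|T_2|$ as large as possible. By \eqref{eq:price} and part~\ref{s:raise} of Lemma~\ref{lem:surplus}, $o$ belongs to the set $C$ of Step~\ref{st:C}. The call therefore adds to $R$ an element $e\in C$ with $c_j(e)\le c_j(o)$. Note that $e\notin S$, and that $e\notin T_1\cup T_2$ because $e$ raises both surpluses.

Suppose that $e$ is blocked by $t$. For a simple instance this forces $t=1$, since $g_2\equiv0$. We have
\[
\eta(|T_t|+1)\le\sigma_t(T_t+e)\le|\pi_t|\cdot|X|\le q(q+1)\eta .
\]
The first inequality holds since the call is good and $e\in C$. The second is part~\ref{s:bound} of Lemma~\ref{lem:surplus}. Hence $|T_t|<q(q+1)$, and the algorithm makes the recursive call in which $e$ is added to $T_t$. That call is good, contrary to our choice.
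\end{proof}

Let $e$ be as in Claim~\ref{cl:unblocked}. Since $e$ and $o$ are in the same class, $F(e)>F(o)-\eta$. By \eqref{eq:price}, $g_t(e\mid X)>\pi_t>g_t(o\mid X)-2\eta$ for both $t$. So \eqref{eq:split} gives $F(e\mid X)>F(o\mid X)-5\eta$. Take $D$ from Lemma~\ref{lem:displace} and let $S'=(Y\setminus D)+e$. Then
\[
F(S')\ge F(Y)+F(e\mid X)-2\eta\ge F(Y)+F(o\mid X)-7\eta\ge F(S)-7\eta,
\]
where the last inequality is by \eqref{eq:o}. The element $e$ is charged only to budget $j$, and $c_j(e)\le c_j(o)$. Thus $S'$ is a solution, and it intersects $R$.
\end{proof}

\section{Correctness of \textsf{Round}}\label{sec:round}

In this section $\ck$ is reduced and $F(e)\le\delta$ for all $e\in E$. We use a relaxation with a variable $y_{t,S}\ge0$ for each $t\in\{1,2\}$ and each set $S$ with $f_t(S)$ finite:
\begin{equation}\label{eq:LP}
\begin{aligned}
\max\quad&\textstyle\sum_{t,S}f_t(S)\,y_{t,S}\\
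\text{s.t.}\quad&\textstyle\sum_Sy_{t,S}=1&&\text{for }t=1,2,\\
&\textstyle\sum_{S\ni e}y_{1,S}=\sum_{S\ni e}y_{2,S}&&\text{for }e\in E,\\
&\textstyle\sum_Sc_j(S)\,y_{1,S}\le1&&\text{for }j\in[m].
\end{aligned}
\end{equation}
Its optimum $L$ is at least $\OPT(\ck)$. The dual has variables $z_1,z_2\in\mathbb{R}$, $u\in\mathbb{R}^E$ and $\lambda\in\mathbb{R}^m_{\ge0}$. Put
\[
w=\sum_j\lambda_jc_j,\qquad h_1(S)=f_1(S)-u(S)-w(S),\qquad h_2(S)=f_2(S)+u(S).
\]
The dual minimizes $z_1+z_2+\sum_j\lambda_j$ subject to $z_t\ge h_t(S)$ for all $t$ and $S$.

Fix an optimal dual solution. The functions $h_t$ are \Mn-concave, and $z_t=\max h_t\ge0$. Let $\cD_t$ be the family of maximizers of $h_t$, and let $P_t$ be the convex hull of their indicator vectors. By complementary slackness, the vector of marginals $\big(\sum_{S\ni e}y_{1,S}\big)_{e\in E}$ of an optimal solution of \eqref{eq:LP} lies in
\[
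Q=\{x\in P_1\cap P_2:\ c_j(x)\le1\text{ for all $j$, with equality if }\lambda_j>0\}.
\]
Let $x$ be a vertex of $Q$. Then
\begin{equation}\label{eq:L}
L=z_1+z_2+w(x)\qquad\text{and}\qquad w(x)=\sum_j\lambda_j\le L .
\end{equation}
Let $G_t$ be the minimal face of $P_t$ containing $x$, and call its blocks from Lemma~\ref{lem:face} the {\em $t$-blocks}. Appendix~\ref{app:LP} shows how to compute the dual solution, $x$ and the blocks in polynomial time.

Let $\Phi=\{e:0<x_e<1\}$. The next lemma bounds the value of a set that is close to both $\cD_1$ and $\cD_2$.

\begin{lemma}\label{lem:patch}
Let $U\subseteq\Phi$ and $Z\subseteq E\setminus U$. Suppose that for each $t$ there is $Z_t\in\cD_t$ with $Z\subseteq Z_t\subseteq Z\cup U$. Then
\[
F(Z)\ge L-\big(w(x)-w(Z\cup U)\big)-|U|\delta .
\]
\end{lemma}

\begin{proof}
Every $e\in\Phi$ belongs to some $S\in\cD_t$, so $h_t(e)\ge h_t(S)-h_t(S-e)\ge0$. By submodularity,
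\[
h_t(Z)\ge h_t(Z_t)-\sum_{e\in Z_t\setminus Z}h_t(e)\ge z_t-\sum_{e\in U}h_t(e).
\]
Since $F=h_1+h_2+w$, it follows that
\[
F(Z)\ge z_1+z_2+w(Z)-\sum_{e\in U}\big(F(e)-w(e)\big)\ge z_1+z_2+w(Z\cup U)-|U|\delta .
\]
The lemma now follows from \eqref{eq:L}.
\end{proof}

Each coordinate outside $\Phi$ is constant on $G_t$, so it forms a tight $t$-block by itself. All other $t$-blocks lie in $\Phi$. A tight block inside $\Phi$ has an integer sum and hence at least two elements. If it has exactly two, we call it a {\em $t$-pair}; its entries sum to $1$. Let $\cG$ be the multigraph on $\Phi$ whose edges are the $1$-pairs and the $2$-pairs. Its components are paths, possibly of a single vertex, and even cycles.

\begin{lemma}\label{lem:graph}
The graph $\cG$ has at most $4m$ components. If $\ck$ is simple, then $|\Phi|\le2m$.
\end{lemma}

\begin{proof}
Let $V$ be the space of vectors $d\in\mathbb{R}^\Phi$ that sum to zero on every tight $1$-block and every tight $2$-block inside $\Phi$. If $d\in V$ and $c_j(d)=0$ for all $j$, then $x\pm\tau d\in Q$ for small $\tau>0$. As $x$ is a vertex, this forces $d=0$. Hence $\dim V\le m$.

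Let $b_t$ be the number of tight $t$-blocks inside $\Phi$, and let $a_t$ be the number of elements of $\Phi$ that lie in no $t$-pair. Then $b_t\le(|\Phi|-a_t)/2+a_t/3$, and so
\[
m\ge\dim V\ge|\Phi|-b_1-b_2\ge(a_1+a_2)/6 .
\]
Each path contributes $2$ to $a_1+a_2$, so there are at most $3m$ paths. Each cycle supports an alternating $\pm1$ vector in $V$, so there are at most $m$ cycles.

If $\ck$ is simple, then $h_2$ is linear and $P_2$ is a face of the unit cube. In that case $b_2=0$, and $m\ge|\Phi|-b_1\ge|\Phi|/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
If $\ck$ is simple, return $Z=\{e:x_e=1\}$. This set respects the budgets. Apply Lemma~\ref{lem:patch} with $U=\Phi$, taking $Z_t$ from any vertex of $G_t$. Since $w(Z\cup\Phi)\ge w(x)$, we get $F(Z)\ge L-2m\delta$.

For the general case, list each component of $\cG$ in path order, opening each cycle at an arbitrary edge. Along a component, $x$ alternates between $\theta$ and $1-\theta$ for some $0<\theta\le\frac12$. Accordingly, label its elements alternately {\em minor} (value $\theta$) and {\em major} (value $1-\theta$).

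Let $s(e)=\sum_jc_j(e)$ and $\mu=\nu/(m+1)$. Cut each component into consecutive {\em pieces}, ending a piece as soon as its total $s$ exceeds $\mu$ or the component ends. For a piece $J$, let $\theta_J$ be the value $\theta$ of its component. Every $e\in J$ has $x_e\ge\theta_J$, so $\sum_J\theta_Js(J)\le s(x)\le m$. All pieces except at most $4m$ have $s(J)>\mu$. Therefore
\begin{equation}\label{eq:theta}
\sum_J\theta_J\le m/\mu+2m .
\end{equation}

Let $\zeta$ be a vector with one entry $\zeta_J\in[0,1]$ for each piece. Define $x^\zeta\in[0,1]^E$ to be $\zeta_J$ on the minor elements of $J$, $1-\zeta_J$ on the major elements of $J$, and equal to $x$ outside $\Phi$. The choice $\zeta_J=\theta_J$ gives back $x$. Hence the polytope of all $\zeta$ with
\[
c_j(x^\zeta)=c_j(x)\ \text{ for }j\in[m],\qquad\sum_J\zeta_J=\sum_J\theta_J
\]
is nonempty. Compute a vertex $\zeta$ of it. At most $m+1$ entries of $\zeta$ are fractional. Define three sets:
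\begin{itemize}
\item $U$ consists of the first and last elements of every component, and of every piece with $\zeta_J>0$;
\item $W$ consists of the elements outside $U$ in pieces with $0<\zeta_J<1$;
\item $Z$ consists of the elements $e\notin U$ with $x^{\lfloor\zeta\rfloor}_e=1$, where $\lfloor\zeta\rfloor$ is $\zeta$ rounded down entrywise.
\end{itemize}

\begin{claim}\label{cl:small}
$|U|\le20m^2/\nu$, and $c_j(W)\le\nu$ for all $j$.
\end{claim}

\begin{proof}
By \eqref{eq:theta}, at most $m/\mu+2m+(m+1)\le m/\mu+4m$ pieces have $\zeta_J>0$. With Lemma~\ref{lem:graph}, this gives $|U|\le2m/\mu+16m\le20m^2/\nu$. A piece without its last element has total $s$ at most $\mu$, so $s(W)\le(m+1)\mu=\nu$.
\end{proof}

\begin{claim}\label{cl:close}
For each $t$ there is $Z_t\in\cD_t$ with $Z\subseteq Z_t\subseteq Z\cup U$.
\end{claim}

\begin{proof}
Consider a $t$-pair disjoint from $U$. One of its elements is minor and the other is major. They lie in the same piece, or in two consecutive pieces that both have $\zeta_J=0$. In either case exactly one of them is in $Z$. So every $t$-pair contains at most one element of $Z$, and a $t$-pair that contains none intersects $U$.

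Take any vertex of $G_t$ and modify it on each $t$-pair: select the element in $Z$ if there is one, and otherwise an element in $U$. The projection of $G_t$ to a $t$-pair is the segment from $(1,0)$ to $(0,1)$. By the product structure in Lemma~\ref{lem:face}, the result is a $0/1$ point of $G_t$. It is therefore $\one_{Z_t}$ for some $Z_t\in\cD_t$.

The required inclusions hold on the $t$-pairs by construction. An element of $\Phi$ in no $t$-pair is an end of a path, so it lies in $U$. Outside $\Phi$, both $\one_{Z_t}$ and $\one_Z$ agree with $x$.
\end{proof}

The vectors $\one_Z$ and $x^\zeta$ agree outside $U\cup W$. Hence $\one_Z\le x^\zeta+\one_W$ and $\one_{Z\cup U}\ge x^\zeta-\one_W$. Recall that $x^\zeta$ and $x$ have the same costs. By Claim~\ref{cl:small} and \eqref{eq:L},
\[
c_j(Z)\le1+\nu\ \text{ for all }j,\qquad w(x)-w(Z\cup U)\le w(W)\le\nu\sum_j\lambda_j\le\nu L .
\]
Claim~\ref{cl:close} and Lemma~\ref{lem:patch} now give $F(Z)\ge(1-\nu)L-20m^2\delta/\nu$.

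It remains to restore the budgets. Order $Z$ arbitrarily, and let $\alpha(e)$ be the marginal value of $e$ with respect to its predecessors. Then $\alpha(Z)=F(Z)$. By submodularity, $\alpha(e)\le\delta$, and $F(A)\ge\alpha(A)$ for all $A\subseteq Z$. Find an optimal vertex of
\[
\max\{\alpha(v):\ v\in[0,1]^Z,\ c_j(v)\le1\text{ for all }j\},
\]
and return the set $A$ of its entries that equal $1$. This set is a solution. The vector $\one_Z/(1+\nu)$ is feasible for the program, and a vertex has at most $m$ fractional entries. Thus
\[
F(A)\ge\frac{F(Z)}{1+\nu}-m\delta\ge(1-2\nu)L-\frac{21m^2\delta}{\nu},
\]
where we used $L\ge0$. Since $L\ge\OPT(\ck)$ and every step takes polynomial time, the lemma follows.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:main} and~\ref{thm:ptas}, with the lower bounds quoted after them, determine which types of approximation scheme exist for a sum of at most two \Mn-concave functions under a fixed number of budgets. The answer is the same as for linear objectives on one matroid. The reason is that representative sets need little of the matroid structure: it suffices to have a bounded, computable quantity that every useful element increases, and the surplus is such a quantity.

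We have not optimized the dependence on $\eps$. For one function our representative sets have size polynomial in $m/\eps$, while for two functions the branching makes them exponential. It would be interesting to know whether the two-function problem can be solved in time $(m/\eps)^{O(m/\eps)}\poly(|\ck|)$. Another question is whether the scheme extends to \Mn-concave functions on the integer lattice, where the number of copies of each item is given in binary.

\appendix
\section{Solving the Linear Program}\label{app:LP}

We show that the objects used in Section~\ref{sec:round} can be computed in polynomial time. The tool is the equivalence of separation and optimization.

\begin{theorem}[{\cite[Theorem 6.4.9 and Section 6.5]{GLS93}}]\label{thm:GLS}
For rational polyhedra defined by inequalities of polynomial encoding length, separation and linear optimization are polynomial-time reducible to each other. For a nonempty polytope, the optimization can be made to return a vertex.
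\end{theorem}

\noindent{\bf The dual solution.} Each dual constraint has polynomial length. Separation amounts to checking $\lambda\ge0$ and maximizing $h_1$ and $h_2$, which is possible by Lemma~\ref{lem:known}. Theorem~\ref{thm:GLS} then yields an optimal dual solution of polynomial length.

\medskip\noindent{\bf The vertex $x$.} Distinct finite values of $h_t$ differ by at least $2^{-\poly(|\ck|)}$. To maximize a rational linear function $a$ over $P_t$, we can therefore maximize the \Mn-concave function $S\mapsto h_t(S)+\tau a(S)$, for a sufficiently small $\tau>0$ of polynomial length. By Lemma~\ref{lem:face} and Theorem~\ref{thm:GLS}, we can then separate over $P_1$ and $P_2$, and hence over $Q$. Another application of Theorem~\ref{thm:GLS} gives a vertex $x$ of $Q$.

\medskip\noindent{\bf The blocks.} Let $M$ be a common denominator of the entries of $x$, and let $\tau=1/(2M)$. In the description of $P_t$ from Lemma~\ref{lem:face}, every inequality that is not tight at $x$ has slack at least $1/M$. So for $d=\one_{\{e\}}$ or $d=\one_{\{e\}}-\one_{\{e'\}}$, both points $x\pm\tau d$ lie in $P_t$ exactly when $d$ is parallel to $G_t$. For $d=\one_{\{e\}}$ this means that $e$ is in the free $t$-block. For $d=\one_{\{e\}}-\one_{\{e'\}}$ it means that $e$ and $e'$ are in the same $t$-block. Thus $O(|E|^2)$ membership tests determine all the blocks.

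\end{document}
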